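\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{cons}[equation]{Construction}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\barFp}{\bar{\mathbb{F}}_p}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\catD}{\mathscr{D}}
\newcommand{\Hlim}{\mathcal{H}_{\mathrm{lim}}}
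\newcommand{\Mcoh}{\mathsf{M}^{\mathrm{coh}}}
\newcommand{\WM}[1]{(\mathrm{WM}_{#1})}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\RigDA}{RigDA}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hm}{H}

\begin{document}
\title{Motivic Weight-Monodromy for Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the weight complex of the motivic nearby cycles of a semistable degeneration, together with its monodromy operator. We deduce that the weight-monodromy conjecture, formulated in the abelian category of numerical motives, holds for every smooth proper threefold over a local field. In higher dimension it follows from the Lefschetz standard conjecture. The $\ell$-adic and $p$-adic conjectures are not proved here.
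\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Weight-monodromy for $\ell$-adic and $p$-adic cohomology}
Let $X$ be a smooth proper variety of dimension $d$ over a local field of residue characteristic $p$. Its $\ell$-adic cohomology and its Hyodo--Kato cohomology each carry a weight filtration and a nilpotent operator $N$. The weight-monodromy conjecture predicts that the maps
\[
N^r\colon \gr_{i+r}\Hm^i(X)\to\gr_{i-r}\Hm^i(X)(-r)
\]
are bijective. The $\ell$-adic statement in equal characteristic is due to Deligne \cite{weil2}. In mixed characteristic, the known cases include $d\le 2$ \cite{RZ,Mok,dJ} and complete intersections in toric varieties \cite{Sch,BKV}.

Threefolds are the first open case. M.~Saito derived the $\ell$-adic conjecture from the standard conjectures, including the one of Hodge type \cite[Theorem 0.4]{Sai00}. For a semistable threefold he reduced it to the nondegeneracy of the intersection form on a certain subspace of $\Hm^2$ of the double surfaces \cite[2.7]{Sai00}. Ito proved it when $\Hm^2$ of every component of the special fiber is spanned by divisors \cite{Ito}. The difficulty thus lies in the transcendental cohomology of surfaces.

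\subsection{The motivic situation}
From now on $K$ is a complete discretely valued field with residue field $k=\barFp$, for instance the completed maximal unramified extension of a local field. Binda, Gallauer and Vezzani \cite{BGV} attach to a smooth proper $X/K$ a compact motive $\Psi X\in\DA(k)$ with an operator $N\colon\Psi X\to\Psi X(-1)$. It depends only on the geometric generic fiber, and it realizes to the cohomology theories above. Its weight complex $w\Psi X$ is a bounded complex of Chow motives, defined up to homotopy.

Numerical motives form a semisimple abelian category \cite{Jan}, so we may take the cohomology of this complex there. We obtain numerical motives $\Hlim^a(X)$ and maps $N\colon\Hlim^a(X)\to\Hlim^{a+2}(X)\{-1\}$, where $\{n\}=(n)[2n]$. The part of weight $i-a$ of $\Hlim^a(X)$ is the motivic counterpart of $\gr_{i-a}\Hm^i(X)$. The \emph{motivic weight-monodromy conjecture} is the following assertion, for all $r\ge0$:
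\[
\WM{r}\qquad N^r\colon\Hlim^{-r}(X)\to\Hlim^{r}(X)\{-r\}\quad\text{is an isomorphism.}
\]
It involves no choice of a model or of a cohomology theory.

\subsection{Executive summary}
We prove this conjecture for all threefolds, with no hypothesis on the reduction, on the transcendental classes, or on $p$. To do so we identify $w\Psi X$ for semistable $X$, and we replace the polarizations of Hodge theory by intersection forms on algebraic correspondences.

This falls short of the classical conjecture. Realizations are not known to factor through numerical motives, so we obtain no new unconditional case of the $\ell$-adic or $p$-adic statement. Remark~\ref{rmk:realization} describes what is missing.

\subsection{The weight complex of a semistable degeneration}
Let $\mcX$ be a proper strictly semistable $\mcO_K$-scheme with generic fiber $X$ and special fiber $Y$. Let $Y^{(a)}$ be the disjoint union of the $(a+1)$-fold intersections of components of $Y$.

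\begin{thm}\label{thm:intro1}
The complex $w\Psi X$ is homotopy equivalent to the complex with terms
\[
A^{p,q}=h(Y^{(p+q)})\{-q\}\qquad(p,q\ge0)
\]
in degree $p-q$, whose differential is the sum of the alternating restriction and Gysin maps. Up to a global sign, $N$ is given by the identity maps $A^{p,q}\to A^{p+1,q-1}\{-1\}$.
\end{thm}

This lifts the formulas of Steenbrink \cite{Ste}, Rapoport--Zink \cite{RZ} and Mokrane \cite{Mok} to Chow motives. The complex is the one studied on cycles by Bloch--Gillet--Soul\'e \cite{BGS}. In \cite[\S4.10]{BGV} the weight complex is computed for two components, and the general formula is stated as an expectation.

\subsection{Monodromy on numerical motives}
Our main result is the following.

\begin{thm}\label{thm:intro2}
Let $X$ be a smooth proper variety of dimension $d$ over $K$, and let $r\ge1$.
\begin{enumerate}
\item\label{it:main1} If $r\ge d-2$, then $\WM{r}$ holds. In particular, the motivic weight-monodromy conjecture holds for $d\le3$.
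\item\label{it:main2} Suppose that $X$ has a projective strictly semistable model and that the $Y^{(a)}$ with $a\ge r-1$ satisfy the Lefschetz standard conjecture. Then $\WM{r}$ holds.
\item\label{it:main3} The Lefschetz standard conjecture over $\barFp$ implies the motivic weight-monodromy conjecture for every $X$.
\end{enumerate}
\end{thm}

Part \eqref{it:main1} is not a special case of \eqref{it:main2}, because the Lefschetz standard conjecture is open for threefolds. Example~\ref{exm:next} shows that the first case beyond \eqref{it:main1} already implies the algebraicity of certain weak Lefschetz inverses.

\subsection{A further application}
The Clemens--Schmid diagram of \cite[\S4.10]{BGV} gives two complexes of numerical motives, one for each parity.

\begin{cor}\label{cor:intro3}
Let $\mcX$ be a regular projective flat $\mcO_K$-scheme of relative dimension $d\le3$, with special fiber $Y$. Assume that its generic fiber $X$ is smooth and has unipotent rigid motive, as is the case if $\mcX$ is strictly semistable. Then the sequences
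\begin{multline*}
\cdots\to\mcH^a(\Mcoh(Y))\to\Hlim^a(X)\xrightarrow{N}\Hlim^{a+2}(X)\{-1\}\\
\to\mcH^{a+2}(\mathsf{M}(Y))\{-d-1\}\to\mcH^{a+2}(\Mcoh(Y))\to\cdots
\end{multline*}
are exact.
\end{cor}

\subsection{Organization}
Section~\ref{sec:St} contains the linear algebra. In Section~\ref{sec:pos} we construct the polarizations to which it is applied. In Section~\ref{sec:nearby} we prove the three results above.

\subsection*{Notation and conventions}
All motives and cycles have rational coefficients. We write $\mathsf M(Z)$ and $\Mcoh(Z)$ for the homological and cohomological motives of $Z$, and $h(Z)=\Mcoh(Z)$ if $Z$ is smooth and proper. Thus $h(\PP^1)=\one\oplus\one\{-1\}$.

The weight complex functor $w\colon\DA(k)_\omega\to K^b(\Chow(k))$ of \cite{Bon,Sos} is indexed cohomologically. We let $\mcH^a(M)$ be the cohomology in degree $a$ of the image of $wM$ in the category $\Num$ of numerical motives over $k$. The $\mcH^a$ form a cohomological functor, and $\Hlim^a(X)=\mcH^a(\Psi X)$. K\"unneth projectors are algebraic over $k$ \cite{KM}, so $\Num$ is graded by weights.

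For varieties over $k$, the notation $\Hm^*$ means \'etale cohomology with coefficients in $\bar\Q_\ell$, for a fixed $\ell\neq p$, with Tate twists omitted. We refer to \cite{CD} for the six operations and absolute purity.

\section{Steenbrink complexes}\label{sec:St}

\subsection{Restriction and Gysin maps}
Let $\mathcal A$ be an additive category with an autoequivalence $\{1\}$. For vector spaces we take the identity.

\begin{cons}\label{cons:St}
A \emph{Gysin system} $U$ in $\mathcal A$ is a sequence of objects $(U_a)_{a\ge0}$, almost all zero, with maps $\rho\colon U_a\to U_{a+1}$ and $\gamma\colon U_{a+1}\{-1\}\to U_a$. We require that $\rho^2=0$, $\gamma^2=0$, and $\rho\gamma+\gamma\rho=0$ on $U_a$ for $a\ge1$.

Its \emph{Steenbrink complex} $\St(U)$ has the terms $A^{p,q}=U_{p+q}\{-q\}$ in degree $p-q$, for $p,q\ge0$. The differential is $\partial=\rho+\gamma$, where
\[
\rho\colon A^{p,q}\to A^{p+1,q},\qquad\gamma\colon A^{p,q}\to A^{p,q-1}.
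\]
The identity maps $A^{p,q}\to A^{p+1,q-1}\{-1\}$ define a chain map $\nu\colon\St(U)\to\St(U)\{-1\}[2]$. Both $\gamma$ and $\nu$ are zero on $A^{p,0}$.
\end{cons}

\begin{lemma}\label{lem:trunc}
Assume that $\mathcal A$ is abelian. Let $r\ge1$ and put $U'_a=U_{a+r-1}$. Up to twists, the map $\nu^r\colon\Hm^{-r}\St(U)\to\Hm^r\St(U)$ is identified with $\nu\colon\Hm^{-1}\St(U')\to\Hm^1\St(U')$.
\end{lemma}

\begin{proof}
The substitution $p\mapsto p-r+1$ identifies the part of $\St(U)$ in degrees $\ge r-1$ with the part of $\St(U')$ in degrees $\ge0$. The substitution $q\mapsto q-r+1$ identifies the part in degrees $\le1-r$ with the part in degrees $\le0$. Both maps in the statement are induced by the identity of $\bigoplus_{j\ge0}U_{r+2j}$.
\end{proof}

\subsection{Polarizations}

\begin{dfn}\label{dfn:pol}
A \emph{polarized space of dimension $n$} is a finite-dimensional graded real vector space $V=\bigoplus_{i=0}^nV^i$, with a symmetric pairing between $V^i$ and $V^{n-i}$ and a self-adjoint operator $L$ of degree one. We require, for $2i\le n$, that $L^{n-2i}\colon V^i\to V^{n-i}$ is bijective and that
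\[
(-1)^i(x,L^{n-2i}x)>0\qquad\text{for all nonzero }x\in V^i\cap\ker L^{n-2i+1}.
\]
A Gysin system of real vector spaces is \emph{polarized} if there is an integer $e$ such that each $U_a$ is a polarized space of dimension $e-a$, the maps $\rho$ and $\gamma$ have degrees $0$ and $1$, they commute with $L$, and they are adjoint to each other.
\end{dfn}

The next result is due to M.~Saito and Deligne, see \cite[\S4.2]{Sai88} and \cite[\S4]{GNA}. We recall their argument in order to fix the signs.

\begin{prop}\label{prop:SD}
If $U$ is polarized, then $\nu^r\colon\Hm^{-r}\St(U)\to\Hm^r\St(U)$ is bijective for all $r\ge0$.
\end{prop}

\begin{proof}
Put $V=\St(U)$ and write $x_{p,q}$ for the copy of $x\in U_{p+q}$ in $A^{p,q}$. The operators $L$ and $\nu$ are the raising operators of an action of $\mathrm{SL}_2\times\mathrm{SL}_2$ on $V$. For $x\in U^i_{p+q}$, the vector $x_{p,q}$ has weight $(2i-e+p+q,\,p-q)$. The two Weyl elements act by
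\[
\sigma\Big(\frac{L^jx}{j!}\Big)=(-1)^j\frac{L^{m-j}x}{(m-j)!},\qquad\sigma'\Big(\frac{x_{p,q}}{p!}\Big)=(-1)^p\frac{x_{q,p}}{q!},
\]
where in the first formula $x$ is $L$-primitive of weight $-m$.

Define a bilinear form on $V$ by $\psi(x_{p,q},y_{q,p})=(-1)^{i+p}(x,y)$ for $x\in U^i_{p+q}$, all other pairs of summands being orthogonal. By the formulas above and Definition~\ref{dfn:pol}, $\langle x,y\rangle=\psi(x,\sigma\sigma'y)$ is an inner product. Each of $\rho$ and $\gamma$ raises $i+p$ by one, so $\psi(\partial x,y)=-\psi(x,\partial y)$. The adjoint of $\partial$ is therefore $\partial^*=-(\sigma\sigma')^{-1}\partial\,\sigma\sigma'$.

We may assume $\partial\ne0$. It is a highest weight vector of weight $(1,1)$ in $\End(V)$. It thus generates a copy $R$ of $\mathrm{std}\boxtimes\mathrm{std}$, which contains $\partial^*$. The anticommutator is an equivariant map
\[
\Sym^2R=(\Sym^2\boxtimes\Sym^2)\oplus\one\to\End(V),
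\]
and it kills the first summand because $\partial^2=0$. Hence $\Delta=\partial\partial^*+\partial^*\partial$ is invariant. So $\ker\Delta$ is a subrepresentation of $V$, and it maps isomorphically onto the cohomology. The claim follows.
\end{proof}

\section{Polarizations from algebraic cycles}\label{sec:pos}

\subsection{An inequality from hard Lefschetz}
We need the non-strict form of the Hodge index inequality in arbitrary codimension. It serves only as a tool, and we claim no priority for it. We know of no published reference, so we give a full proof. The idea of extracting a sign from hard Lefschetz on a projective bundle goes back to Bloch--Gieseker \cite{BG}.

\begin{lemma}\label{lem:mixedHL}
Let $Z$ be smooth projective of dimension $n$ and let $L_1,\dots,L_s$ be ample $\Q$-divisors, with $s\le n$. Then multiplication by $L_1\cdots L_s$ is injective on $\Hm^{n-s}(Z)$.
\end{lemma}

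\begin{proof}
For $s=1$ this is hard Lefschetz \cite[4.1.1]{weil2}. For $s\ge2$ choose a smooth divisor $Z'$ in a very ample multiple of $L_s$. Up to a scalar, our map factors as
\[
\Hm^{n-s}(Z)\to\Hm^{n-s}(Z')\xrightarrow{L_1\cdots L_{s-1}}\Hm^{n+s-2}(Z')\to\Hm^{n+s}(Z).
\]
The outer maps are bijective by weak Lefschetz, and the middle one is injective by induction.
\end{proof}

\begin{lemma}\label{lem:rotation}
Let $M$ be smooth projective of dimension $2r+1$, with ample classes $A$ and $B$. Let $u\in\Hm^{2r}(M)$ be nonzero and suppose that
\[
uB=\mu\,uA,\qquad uA^2=uAB=uB^2=0.
\]
Then $\Q(\mu)$ is not an imaginary quadratic field.
\end{lemma}

\begin{proof}
Suppose that it is, and embed it in $\C$. Choose $s$ such that $0$ lies in the interior of the convex hull of $1,\mu,\dots,\mu^{s-1}$. Let $A_j,B_j$ be the pullbacks of $A,B$ from the $j$th factor of $M^s$. For positive rational numbers $x_1,\dots,x_s,\varepsilon$ the classes
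\[
L_1=\sum_jx_jA_j,\qquad L_i=A_i+B_{i-1}+\varepsilon\sum_jA_j\quad(2\le i\le s)
\]
are ample. When we expand $L_1\cdots L_s\cdot u^{\times s}$, only the terms with exactly one divisor on each factor survive. Hence
\[
L_1\cdots L_s\cdot u^{\times s}=\Big(\sum_jx_jP_j(\varepsilon)\Big)(uA)^{\times s}
\]
for polynomials $P_j$ with coefficients in $\Q(\mu)$.

Let $\varepsilon=0$, and suppose that $L_1$ uses the $j$th factor. Then $L_2,\dots,L_j$ must contribute $B_1,\dots,B_{j-1}$, and the remaining classes must contribute $A_{j+1},\dots,A_s$. So $P_j(0)=\mu^{j-1}$.

For small rational $\varepsilon>0$, the point $0$ is still interior to the convex hull of the $P_j(\varepsilon)$. The subspace $\{x\in\R^s:\sum x_jP_j(\varepsilon)=0\}$ is defined over $\Q$ and meets the open positive orthant, so it contains a positive rational point. As $u^{\times s}$ has degree $\dim M^s-s$, this contradicts Lemma~\ref{lem:mixedHL}.
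\end{proof}

\begin{prop}\label{prop:semipos}
Let $Z$ be smooth projective of dimension $n\ge2r$, with an ample class $h$. Let $z\in\CH^r(Z)$ satisfy $zh^{n-2r+1}=0$ in cohomology. Then $(-1)^r\deg(z^2h^{n-2r})\ge0$.
\end{prop}

\begin{proof}
We may assume that $Z$ is connected and $r>0$. After restricting to a complete intersection, we may also assume $n=2r$; the restriction of $z$ is killed by $h$ by weak Lefschetz. Suppose that the inequality fails. We construct a counterexample to Lemma~\ref{lem:rotation} in three steps.

\smallskip\noindent\emph{Step 1.} Let $Z'=(\PP^1\times\PP^1)^r$, with rulings $a_i,b_i$. Put $h'=\sum(a_i+b_i)$ and $z'=\prod(a_i-b_i)$. Then $z'h'=0$ and $\deg z'^2=(-2)^r$. So $\alpha=\deg z^2$ and $\alpha'=\deg z'^2$ have opposite signs. Put $\delta=\deg h^{2r}$ and $\delta'=\deg h'^{2r}$, and choose $\mu_0\in\bar\Q_\ell$ with $\mu_0^2=\alpha\alpha'/(\delta\delta')<0$.

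On $V=Z\times Z'$ put
\[
H=h+h',\qquad v=zz',\qquad u=z+(\mu_0\delta'/\alpha')z'.
\]
Let $o,o'$ be the classes of a point on the two factors. Then $zH^{2r}=\delta'zo'$, $z'H^{2r}=\delta oz'$, $zv=\alpha oz'$ and $z'v=\alpha'zo'$. It follows that in cohomology
\begin{equation}\label{eq:u}
uv=\mu_0\,uH^{2r}\ne0,\qquad vH=0,\qquad uH^{2r+1}=0,\qquad uv^2=0.
\end{equation}

\smallskip\noindent\emph{Step 2.} The Chern character is a rational isomorphism. So there are vector bundles $\mcE_1,\mcE_2$ on $V$ with $\ch\mcE_1-\ch\mcE_2=cv$ for some integer $c\neq0$. Choose a surjection $\mcO(-lH)^{m}\to\mcE_2$ with $m\ge1$, and let $\mcE_3$ be its kernel. The bundle $\mcE=(\mcE_1\oplus\mcE_3)(lH)$ has rank $m$. Since $vH=0$, we have $\ch\mcE=m+cv$ in cohomology.

Let $\pi\colon P=\PP(\mcE)\to V$ and $\xi=c_1(\mcO(1))$. The Segre classes $s_j=\pi_*\xi^{m-1+j}$ satisfy $\sum s_j=\exp(c'v)$ for some nonzero $c'\in\Q$. By \eqref{eq:u}, $uH^bs_j=0$ whenever $b+j>2r$.

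A class $x$ on $P$ is determined by the classes $\pi_*(x\xi^i)$ for $i\ge0$. Put $D=m-1+2r$ and $y=uH^{2r}\xi^{m-1}\neq0$. We obtain $u\xi^aH^b=0$ for $a+b=D+1$, and
\[
u\xi^{D-b}H^b=\begin{cases}c'\mu_0\,y&\text{if }b=0,\\ y&\text{if }b=2r,\\0&\text{otherwise.}\end{cases}
\]

\smallskip\noindent\emph{Step 3.} Choose an integer $t>0$ such that $A=\xi+tH$ is very ample, and let $B=A+H$. By Step 2, $uA^D\neq0$ and $uA^{D-1}B=\mu\,uA^D$, where
\[
\mu=1+\frac{\binom{D-1}{2r-1}t^{2r-1}}{\binom{D}{2r}t^{2r}+c'\mu_0}\ \in\ \Q(\mu_0)\setminus\Q.
\]
Let $M\subset P$ be a smooth intersection of $D-1$ members of $|A|$. It has dimension $2r+1$. By weak Lefschetz, the Gysin map to $P$ is injective on $\Hm^j(M)$ for $j>2r+1$. The identities above therefore show that $u|_M$ satisfies the hypotheses of Lemma~\ref{lem:rotation}. But $\Q(\mu)=\Q(\mu_0)$ is imaginary quadratic, a contradiction.
\end{proof}

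\subsection{Test motives}

\begin{dfn}
Let $S$ be smooth projective of pure dimension $s$, with an ample class $H$. A degree $b\le s$ is \emph{admissible} for $S$ if the inverse of $H^{s-c}\colon\Hm^c(S)\to\Hm^{2s-c}(S)$ is algebraic for all $c\le b$ with $c\equiv b\bmod 2$.
\end{dfn}

\begin{rmk}\label{rmk:admissible}
Let $b$ be admissible and let $\theta_c$ denote these inverses. The projector of $\Hm^b(S)$ onto its primitive part is $1-H\theta_{b-2}H^{s-b+1}$, hence algebraic. It defines a numerical motive $P^b(S)$, and $P^b(S)^\vee\cong P^b(S)\{b\}$. The Lefschetz decompositions of $h^b(S)$ and $h^{2s-b}(S)$ hold in $\Num$.

The Lefschetz standard conjecture for $S$ says that all degrees are admissible; it does not depend on $H$ \cite[\S2]{Kle}. The degrees $0$ and $1$ are always admissible, by the theory of the Picard variety \cite[Appendix to \S2]{Kle}. The degree $s$ is admissible as soon as $s-2$ is. So all degrees are admissible if $s\le2$, and all odd degrees are admissible if $s=3$.
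\end{rmk}

\begin{cons}\label{cons:VT}
A \emph{test motive} is a motive $T=P^b(S)$ with $b$ admissible. For $M\in\Num$ put
\[
V_T(M)=\bigoplus_j\Hom(\one,T\otimes M\{j\})\otimes\R.
\]
This functor is exact and invariant under twists. Since $T$ is self-dual up to a twist, $V_T$ is nonzero on every nonzero summand of $T$.

Let $Z$ be smooth projective of pure dimension $n$, and let $\epsilon\in\{0,1\}$ be the parity of $b$. Then $V_T(Z):=V_T(h(Z))$ is spanned by the numerical classes of the cycles on $S\times Z$ whose cohomology class lies in $\Hm^b_{\mathrm{prim}}(S)\otimes\Hm^*(Z)$. We let $V_T^i(Z)$ be the part of codimension $i+\lceil b/2\rceil$, which corresponds to $\Hm^{2i+\epsilon}(Z)$. The formula
\[
(x,y)=(-1)^{\lceil b/2\rceil}\deg(xyH^{s-b})
\]
defines a symmetric pairing between $V^i_T(Z)$ and $V_T^{n-\epsilon-i}(Z)$. Pullback and pushforward in $Z$ are adjoint for it.
\end{cons}

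\begin{prop}\label{prop:VT}
The pairing on $V_T(Z)$ is perfect. Moreover, any ample class $L$ on $Z$ makes $V_T(Z)$ a polarized space of dimension $n-\epsilon$ in each of the following cases:
\begin{enumerate}
\item\label{it:VT1} all degrees $\le n$ of parity $\epsilon$ are admissible for $Z$;
\item\label{it:VT2} $T=\one$ and $n\le3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in V_T(Z)$ be a nonzero rational class, and choose a cycle $y$ with $\deg(xy)\neq0$. After applying the transpose of the primitive projector on $S$, we may assume that the class of $y$ lies in $H^{s-b}\Hm^b_{\mathrm{prim}}(S)\otimes\Hm^*(Z)$. Applying $\theta_b$, we write it as $H^{s-b}y'$ with $y'\in V_T(Z)$. Thus the pairing is perfect.

In case \eqref{it:VT1}, hard Lefschetz for $V_T(Z)$ follows from Remark~\ref{rmk:admissible}. Put $c=2i+\epsilon$. A rational primitive class $x\in V_T^i(Z)$ is represented by a cycle with class in $\Hm^b_{\mathrm{prim}}(S)\otimes\Hm^c_{\mathrm{prim}}(Z)$. Such a class is primitive for $H+L$, and $x(H+L)^{s+n-b-c}$ is a positive multiple of $xH^{s-b}L^{n-c}$. Proposition~\ref{prop:semipos} gives $(-1)^i(x,L^{n-c}x)\ge0$. This form is nondegenerate on the primitive part, because the pairing is perfect and the Lefschetz decomposition is orthogonal. It is therefore definite.

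In case \eqref{it:VT2}, $V_T(Z)$ is the space of real cycles modulo numerical equivalence, and the claim is the Hodge index theorem for divisors.
\end{proof}

\section{Nearby cycles and their weight complexes}\label{sec:nearby}

\begin{notn}
Fix a uniformizer $\varpi$ and a proper strictly semistable $\mcO_K$-scheme $\mcX$ of relative dimension $d$. Let $j\colon X\to\mcX$ and $\iota\colon Y\to\mcX$ be its fibers, and let $f\colon Y\to\operatorname{Spec}k$ be the structure map. Order the components $(D_i)_{i\in I}$ of $Y$. For nonempty $J\subseteq I$, let $D_J=\bigcap_{i\in J}D_i$, and let $\one_J\in\DA(Y)$ be the direct image of the unit on $D_J$. Put
\[
\Lambda^0=\one_Y,\qquad\Lambda^q=\bigoplus_{|J|=q}\one_J\quad(q\ge1),
\]
so that $f_*\Lambda^{a+1}=h(Y^{(a)})$.

For $i\notin J$, give the restriction $\one_J\to\one_{J\cup i}$ and the Gysin map $\one_{J\cup i}\{-1\}\to\one_J$ the sign $(-1)^{\#\{i'\in J\,:\,i'<i\}}$. Their sums are maps $\rho\colon\Lambda^q\to\Lambda^{q+1}$ and $\gamma\colon\Lambda^{q+1}\{-1\}\to\Lambda^q$. We also write $\rho$ for the restriction $\one_Y\to\Lambda^1$.
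\end{notn}

\subsection{Tate motives on the special fiber}
Base change and purity give
\begin{equation}\label{eq:Hom}
\Hom(\one_J\{-q\},\one_{J'}\{-q'\}[m])=\Hm_{\mathcal M}^{2c+m}(D_{J\cup J'},\Q(c)),\qquad c=q-q'-|J\setminus J'|.
\end{equation}
This motivic cohomology group vanishes if $m>0$ or $c<0$. For $c=0$ it vanishes unless $m=0$, and it then consists of the locally constant functions on $D_{J\cup J'}$.

\begin{cons}\label{cons:filt}
Let $\catD\subseteq\DA(Y)$ be the localizing subcategory generated by the compact objects $\one_J\{-q\}$ with $q\ge0$. We draw two consequences from \eqref{eq:Hom}.

First, these objects generate the heart of a bounded weight structure on $\catD_\omega$. We write $w_Y$ for its weight complex functor. Since $f_*$ preserves the hearts, $wf_*\simeq f_*w_Y$; see \cite{Sos} and \cite[\S3.3]{BGV}.

Second, there are no maps from $\one_J\{-q\}$ to shifts of $\one_{J'}\{-q'\}$ if $q<q'$. Every object of $\catD$ therefore has a functorial exhaustive increasing filtration whose graded piece $\gr_q$ is built from the $\one_J\{-q\}$. The functors $\gr_q$ are exact. For fixed $q$ the mapping spectra between the $\one_J\{-q\}$ are discrete. So $w_Y$ identifies the thick subcategory they generate with a homotopy category of complexes.

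In particular, the complexes
\[
\mcK_q=\big(\Lambda^{q+1}\xrightarrow{\rho}\Lambda^{q+2}\xrightarrow{\rho}\cdots\big),
\]
starting in degree $0$, define objects of $\catD$. Closed Mayer--Vietoris gives $\rho\colon\one_Y\simeq\mcK_0$.
\end{cons}

\begin{lemma}\label{lem:E}
The algebra $E=\iota^*j_*\one$ lies in $\catD$, and $\gr_qE\simeq\Lambda^q(-q)[-q]$. Up to signs depending only on $q$, the following hold.
\begin{enumerate}
\item\label{it:E1} Multiplication by the Kummer class, $[\varpi]\colon E(-1)[-1]\to E$, induces $\rho\colon\Lambda^{q-1}\to\Lambda^q$ on $\gr_q$.
\item\label{it:E2} The connecting map $g\colon\Lambda^1\{-1\}\to\one_Y$ between $\gr_1$ and $\gr_0$ is the restriction to $Y$ of the Gysin maps of the $D_i\subset\mcX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j_i$ be the inclusion of $\mcX\setminus D_i$. Absolute purity gives triangles $\one\to j_{i*}\one\to\one_{D_i}(-1)[-1]$ whose connecting maps are the Gysin maps. By transversality it also gives $j_*\one\simeq\bigotimes_ij_{i*}\one$. This proves everything except \eqref{it:E1}.

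By \eqref{eq:Hom}, the map in \eqref{it:E1} is given by locally constant functions, so we may compute it locally. Write $\varpi$ as a unit times a product of local equations $x_i$ of the $D_i$. The class of a unit factors through $\gr_0E$ and does not contribute. For $|J|=q$, the product $\prod_{i\in J}[x_i]$ induces on $\gr_q$ the restriction $\one_Y\to\one_J$. The classes $[x_i]$ anticommute, so multiplication by $\sum_i[x_i]$ is $\rho$.
\end{proof}

\subsection{The weight complex of nearby cycles}
We recall the description of $\Psi$ from \cite[\S\S2.4, 4.1]{BGV}. The class $[\varpi]$ identifies the algebra $\chi\one\in\DA(k)$ with the split square-zero extension $\one\oplus\one(-1)[-1]$. For a unipotent rigid motive $M$ one has $\Psi M=\chi M\otimes_{\chi\one}\one$, and $N$ is induced by the triangle of modules $\chi\one\to\one\to\one(-1)$. The rigid motive of $X$ is unipotent. On analytifications, $\chi$ is the algebraic functor $\iota^*j_*$.

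By proper base change and the projection formula, we obtain
\[
\Psi X\simeq f_*\Psi_{\mcX},\qquad\Psi_{\mcX}:=E\otimes_{f^*\chi\one}\one.
\]
The bar construction shows that $\Psi_{\mcX}$ lies in $\catD$. There is a triangle
\begin{equation}\label{eq:triangle}
\Psi_{\mcX}(-1)[-1]\xrightarrow{v}E\xrightarrow{u}\Psi_{\mcX}\xrightarrow{N}\Psi_{\mcX}(-1),
\end{equation}
in which $v\circ u(-1)[-1]$ is multiplication by $\pm[\varpi]$.

\begin{lemma}\label{lem:grPsi}
There are equivalences $\gr_q\Psi_{\mcX}\simeq\mcK_q(-q)[-q]$ under which, up to signs, $\gr_qu$ is $\rho\colon\Lambda^q\to\mcK_q$ and $\gr_qN$ is the inclusion $\mcK_q\to\mcK_{q-1}[1]$. In particular, $\Psi_{\mcX}$ is compact.
\end{lemma}

\begin{proof}
For $q=0$ we have $\gr_0(\Psi_{\mcX}(-1))=0$, so $\gr_0\Psi_{\mcX}\simeq\one_Y\simeq\mcK_0$. Let $q\ge1$. By induction, \eqref{eq:triangle} gives a triangle
\[
\mcK_{q-1}\xrightarrow{v}\Lambda^q\to(\gr_q\Psi_{\mcX})(q)[q]\to\mcK_{q-1}[1].
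\]
The chain map $v$ is given by an endomorphism of $\Lambda^q$. By \eqref{eq:Hom} it is diagonal, with locally constant entries. Lemma~\ref{lem:E}\eqref{it:E1} gives $v\rho=\pm\rho$, so this endomorphism is $\pm1$. The triangle is thus isomorphic to the one for the stupid truncation,
\[
\mcK_{q-1}\to\Lambda^q\xrightarrow{\rho}\mcK_q\to\mcK_{q-1}[1].
\]
Compactness follows because $\mcK_q=0$ for $q>d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro1}]
By Lemma~\ref{lem:grPsi}, $w_Y\Psi_{\mcX}$ is an iterated cone of the complexes $\mcK_q\{-q\}[q]$. It is therefore represented by a complex with terms $A_Y^{p,q}=\Lambda^{p+q+1}\{-q\}$ in degree $p-q$. The differential $\partial$ is $\pm\rho$ plus components that lower $q$. We determine these components in two steps.

\smallskip\noindent\emph{Step 1.} A summand $\one_J\{-q\}$ sits in degree $|J|-1-2q$, both in this complex and in its twist by $\{-1\}[2]$. Consider a nonzero component $\one_J\{-q\}\to\one_{J'}\{-q'\}$ of $\partial$ or of a chain map representing $N$. Put $e=q-q'$. By \eqref{eq:Hom} we must have $e\ge|J\setminus J'|$.

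For $\partial$ we have $|J|-|J'|=2e-1$, which forces $e\le1$. So $\partial=\pm\rho+\gamma'$ with $\gamma'\colon A_Y^{p,q}\to A_Y^{p,q-1}$.

For $N$ we have $|J|-|J'|=2e$, which forces $e=0$. So $N$ equals its associated graded. There are no nonzero maps $\Lambda^{b+1}\to\Lambda^b$ for $b\geq1$, hence no homotopies between chain maps $\mcK_q\to\mcK_{q-1}[1]$. Lemma~\ref{lem:grPsi} then shows that each component $A_Y^{p,q}\to A_Y^{p+1,q-1}\{-1\}$ of $N$ is $\pm1$.

We now change the signs of the terms so that $\partial=\rho$ on the $A_Y^{p,0}$, and so that $N=\nu$. Since $\nu$ commutes with $\partial$, we get $\partial=\rho+\gamma'$ everywhere. For the same reason, the map $\gamma'$ on $A_Y^{p,q}$ with $q\ge1$ depends only on $a=p+q$. We denote it by $\gamma'_a\colon\Lambda^{a+1}\{-1\}\to\Lambda^a$.

\smallskip\noindent\emph{Step 2.} Let $a\ge1$ and let $\beta\colon\Lambda^{a+1}\{-1\}\to\Lambda^a$ be any map. By \eqref{eq:Hom} its only components are the maps $\one_J\{-1\}\to\one_{J\setminus i}$, each given by a locally constant function on $D_J$. Choose $i'\neq i$ in $J$. Up to sign, the component $\one_{J\setminus i'}\{-1\}\to\one_{J\setminus i}$ of $\beta\rho$ is given by the same function. Hence $\beta$ is determined by the off-diagonal components of $\beta\rho$.

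The map $u$ commutes with the connecting maps between $\gr_1$ and $\gr_0$. By Lemmas~\ref{lem:E} and~\ref{lem:grPsi}, this gives $\gamma'_1\rho=\pm\rho g$ as maps $\Lambda^1\{-1\}\to\Lambda^1$. No homotopy intervenes, since $\mcK_0$ is zero in negative degrees. By transversality, all off-diagonal components of $\rho g$ are equal to $1$, and those of $\gamma\rho$ are equal to $-1$. Thus $\gamma_1'=\eta\gamma$ for a sign $\eta$.

The relation $\partial^2=0$ reads $\gamma'_{a+1}\rho=-\rho\gamma'_a$. By transversal base change, $\gamma\rho$ and $-\rho\gamma$ have the same off-diagonal components. Induction on $a$ now gives $\gamma'_a=\eta\gamma$ for all $a$.

Finally, multiply $A_Y^{p,q}$ by $\eta^q$. Then $\partial=\rho+\gamma$ and $N=\eta\nu$. In particular, $(\Lambda^{a+1})_{a\ge0}$ is a Gysin system, and $w_Y\Psi_{\mcX}$ is its Steenbrink complex. Applying $f_*$ proves the theorem.
\end{proof}

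\subsection{Weight-monodromy}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
The pair $(\Psi X,N)$ depends only on the motive of $X$ over a completed algebraic closure of $K$, up to a rescaling of $N$ \cite[\S4.1]{BGV}. By \cite[Theorem 6.5]{dJ}, after a finite extension of $K$ this motive is a direct summand of the motive of a variety of dimension $d$ with a projective strictly semistable model. Property $\WM{r}$ passes to direct summands. So \eqref{it:main3} follows from \eqref{it:main2}, and in proving \eqref{it:main1} we may assume that $X$ has such a model.

Restrict an ample class $L$ on the model to all strata. Put $Z_a=Y^{(a+r-1)}$, which has dimension $d-r+1-a$. Let $U$ be the Gysin system $(h(Z_a))_{a\ge0}$ in $\Num$. By Theorem~\ref{thm:intro1} and Lemma~\ref{lem:trunc}, we must show that
\begin{equation}\label{eq:nu}
\nu\colon\Hm^{-1}\St(U)\to\Hm^1\St(U)\{-1\}
\end{equation}
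is invertible.

For a test motive $T$, the maps $\rho$ and $\gamma$ on $V_T(U)$ are adjoint and commute with $L$. By Proposition~\ref{prop:SD} and the exactness of $V_T$, we get:
\begin{quote}
$(*)$ If all the $V_T(Z_a)$ are polarized, then $V_T$ kills the kernel and the cokernel of \eqref{eq:nu}.
\end{quote}

In case \eqref{it:main2}, Proposition~\ref{prop:VT}\eqref{it:VT1} shows that $(*)$ applies to every $T$. Every simple summand of $h(Z_a)$ is a twist of a summand of some test motive $T=P^b(Z_a)$, so it is detected by $V_T$. Hence \eqref{eq:nu} is invertible.

We turn to \eqref{it:main1}. If $r\ge d-1$, all $Z_a$ have dimension at most $2$, and \eqref{it:main2} applies. So let $r=d-2$. Then $Z_0$ has dimension $3$ and $Z_1$ has dimension $2$. Every numerical motive decomposes functorially as
\[
M=M^{\mathrm{Tate}}\oplus M^{\mathrm{odd}}\oplus M^{\mathrm{tr}}.
\]
The simple constituents of these three summands are, respectively, the $\one\{n\}$, those of odd weight, and all the others. We treat the three parts of \eqref{eq:nu} in turn.

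The Tate part is detected by $V_{\one}$. Here $(*)$ applies by Proposition~\ref{prop:VT}\eqref{it:VT2}.

By Remark~\ref{rmk:admissible}, all odd degrees are admissible for the $Z_a$. The odd part is therefore detected by the $V_T$ with $T$ of odd weight, and $(*)$ applies by Proposition~\ref{prop:VT}\eqref{it:VT1}.

On the remaining part, hard Lefschetz for $Z_0$ is not available, and we argue directly. This part occurs only in $h^2(Z_0)$, $h^4(Z_0)$ and $h^2(Z_1)$. Put $Q=h^2(Z_1)^{\mathrm{tr}}$. Then $\St(U)^{\mathrm{tr}}$ is the sum of the two complexes
\[
Q\{-1\}\xrightarrow{\gamma}h^4(Z_0)^{\mathrm{tr}}\qquad\text{and}\qquad h^2(Z_0)^{\mathrm{tr}}\xrightarrow{\rho}Q,
\]
placed in degrees $[-1,0]$ and $[0,1]$. The map \eqref{eq:nu} is the natural map from $\ker\gamma$ to $\coker\rho$, up to a twist.

The motive $Q$ is a summand of the test motive $T=P^2(Z_1)$, so we may check invertibility after applying $V_T$. The space $V_T(Q)$ lies in the primitive part of $V^1_T(Z_1)$. Its pairing is therefore definite, by Proposition~\ref{prop:VT}\eqref{it:VT1}. The pairing on $V_T(Z_0)$ is perfect, and it respects the decomposition into three parts, since duality does. As $\gamma$ is adjoint to $\rho$, the kernel of $\gamma$ in $V_T(Q)$ is the orthogonal complement of the image of $\rho$. By definiteness, it maps isomorphically onto the cokernel of $\rho$.
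\end{proof}

\begin{rmk}\label{rmk:realization}
Let $X$ come from a local field and have a projective strictly semistable model. The weight-graded pieces of its Hyodo--Kato or $\ell$-adic cohomology are obtained by realizing $w\Psi X$ termwise and then taking cohomology \cite[\S\S4.5, 4.7, 4.9]{BGV}. A numerically trivial part of the differential might have nonzero realization. This is the gap between Theorem~\ref{thm:intro2} and the classical conjecture.

The gap disappears if homological and numerical equivalence agree on the products $Y^{(a)}\times Y^{(b)}$. In that case the realization is an exact functor on a semisimple subcategory of $\Num$ containing the complex, and $\WM{r}$ implies its classical counterpart.
\end{rmk}

\begin{exm}\label{exm:next}
We explain why the argument stops at $r=d-2$. Let $Z$ be a connected smooth projective fourfold over $k$ with a very ample line bundle $L$. Let $D=\{s_1=0\}\in|L|$ and $G=\{s_2=0\}\in|2L|$ be smooth and transversal. Consider the double cover $y(y+s_1)+ts_2=0$ of $Z$ over $k[\![t]\!]$, and blow up $\{y=t=0\}$. The result is projective and strictly semistable. Its special fiber consists of $Z$ and $\mathrm{Bl}_{D\cap G}Z$, meeting along $D$.

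Suppose that $D$ satisfies the Lefschetz standard conjecture. Then the Gysin map $h^2(D)\{-1\}\to h^4(Z)$ is a monomorphism in $\Num$, because its composite with restriction to $D$ is $L$. So $\Hlim^{-1}$ has no part of weight $4$. If $\WM{1}$ holds, $\Hlim^1$ has no part of weight $2$. The exceptional divisor restricts to $2L$ on $D$, so $h^2(Z)\to h^2(D)$ is then an epimorphism. By weak Lefschetz the ranks agree, and it is an isomorphism in $\Num$.

Thus $\WM{1}$ for fourfolds provides an algebraic correspondence inverting this restriction map. We do not know how to construct one.
\end{exm}

\subsection{Exactness of the Clemens--Schmid complexes}

\begin{proof}[Proof of Corollary~\ref{cor:intro3}]
Put $B=\mathsf M(Y)\{-d-1\}$. By \cite[\S4.10]{BGV} there are triangles
\[
\chi X\to\Psi X\xrightarrow{N}\Psi X(-1),\qquad B\to\Mcoh(Y)\to\chi X.
\]
The complexes in the statement are obtained by splicing their long exact sequences along the $\mcH^a(\chi X)$.

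By Theorem~\ref{thm:intro2}, the map $N$ on $\Hlim^a(X)$ is injective for $a\le-1$ and surjective for $a\ge-1$. The first triangle gives
\[
\mcH^a(\chi X)=\begin{cases}\ker\big(\Hlim^a(X)\to\Hlim^{a+2}(X)\{-1\}\big)&\text{if }a\ge0,\\[2pt]\coker\big(\Hlim^{a-1}(X)\to\Hlim^{a+1}(X)\{-1\}\big)&\text{if }a<0.\end{cases}
\]
Since $Y$ is proper, it has a proper hypercover by smooth projective varieties \cite{dJ}. Hence $\mcH^a(\Mcoh(Y))=0$ for $a<0$, and dually $\mcH^a(B)=0$ for $a>0$. The second triangle therefore gives exact sequences
\begin{align*}
&\mcH^a(B)\to\mcH^a(\Mcoh(Y))\to\mcH^a(\chi X)\to0&&(a\ge0),\\
&0\to\mcH^a(\chi X)\to\mcH^{a+1}(B)\to\mcH^{a+1}(\Mcoh(Y))&&(a<0).
\end{align*}
The first proves exactness at $\mcH^a(\Mcoh(Y))$ and at $\Hlim^a(X)$ for $a\ge0$. The second proves exactness at $\Hlim^{a+1}(X)\{-1\}$ and at $\mcH^{a+1}(B)$ for $a<0$. At every other place, the term vanishes, or the outgoing $N$ is injective, or the incoming $N$ is surjective.
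\end{proof}

\begin{rmk}
The same proof gives exactness in any dimension, whenever $X$ satisfies $\WM{r}$ for all $r$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BGV} F.~Binda, M.~Gallauer, A.~Vezzani, \emph{Motivic monodromy and $p$-adic cohomology theories}, arXiv:2306.05099.

\bibitem{BKV} F.~Binda, H.~Kato, A.~Vezzani, \emph{On the $p$-adic weight-monodromy conjecture for complete intersections in toric varieties}, arXiv:2207.00369.

\bibitem{BG} S.~Bloch, D.~Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem{BGS} S.~Bloch, H.~Gillet, C.~Soul\'e, \emph{Algebraic cycles on degenerate fibers}, Arithmetic geometry (Cortona, 1994), Cambridge Univ. Press, 1997, 45--69.

\bibitem{Bon} M.~Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

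\bibitem{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem{weil2} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{GNA} F.~Guill\'en, V.~Navarro Aznar, \emph{Sur le th\'eor\`eme local des cycles invariants}, Duke Math. J. \textbf{61} (1990), 133--155.

\bibitem{Ito} T.~Ito, \emph{Weight-monodromy conjecture for certain threefolds in mixed characteristic}, Int. Math. Res. Not. (2004), 69--87.

\bibitem{Jan} U.~Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. \textbf{107} (1992), 447--452.

\bibitem{KM} N.~Katz, W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974), 73--77.

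\bibitem{Kle} S.~Kleiman, \emph{Algebraic cycles and the Weil conjectures}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 359--386.

\bibitem{Mok} A.~Mokrane, \emph{La suite spectrale des poids en cohomologie de Hyodo--Kato}, Duke Math. J. \textbf{72} (1993), 301--337.

\bibitem{RZ} M.~Rapoport, T.~Zink, \emph{\"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik}, Invent. Math. \textbf{68} (1982), 21--101.

\bibitem{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem{Sai00} M.~Saito, \emph{Monodromy filtration and positivity}, arXiv:math/0006162.

\bibitem{Sch} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem{Sos} V.~Sosnilo, \emph{Theorem of the heart in negative $K$-theory for weight structures}, Doc. Math. \textbf{24} (2019), 2137--2158.

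\bibitem{Ste} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

\end{thebibliography}
\end{document}
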